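\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Finite groups with the same spectrum as the symmetric group of degree $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectrum of a finite group is the set of orders of its elements. Whether the symmetric group $S_n$ is determined by its spectrum has been decided for every $n$ except $n=10$. We settle this case and find all the groups involved. Our results are as follows.
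\begin{itemize}
\item The group $S_{10}$ has the same spectrum as the stabilizer of a $3$-element set in $A_{12}$, and as infinitely many other groups.
\item A finite group has the spectrum of $S_{10}$ if and only if it is $S_{10}$ or a split extension of a non-trivial elementary abelian $3$-group by $S_9$, where even permutations act trivially and odd permutations act by inversion.
\item The group $S_n$, $n\ge2$, is recognizable by spectrum if and only if $n\notin\{2,3,4,5,6,8,10\}$.
\end{itemize}
\end{abstract}

\section{Introduction}

All groups in this paper are finite. The \emph{spectrum} $\omega(G)$ of a group $G$ is the set of its element orders, and groups with equal spectra are \emph{isospectral}. A group $G$ is called
\begin{itemize}
\item \emph{recognizable} by spectrum if every group isospectral to $G$ is isomorphic to $G$;
\item \emph{unrecognizable} by spectrum if infinitely many pairwise non-isomorphic groups are isospectral to $G$.
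\end{itemize}
The second property is governed by the solvable radical.

\begin{theorem}[{\rm V.~D.~Mazurov and W.~Shi \cite{MS}}]\label{MSthm}
A group $G$ is unrecognizable by spectrum if and only if it is isospectral to a group whose solvable radical is non-trivial.
\end{theorem}

P.~J.~Cameron and N.~V.~Maslova \cite{CM} proved the corresponding criterion for the Gruenberg--Kegel graph, in which primes $p$ and $q$ are joined when $pq\in\omega(G)$. Their approach is to show that the quotient by the solvable radical is almost simple. The set of primes then leaves finitely many possibilities for the socle, and everything depends on which radicals can occur. In their treatment of $E_8(2)$, the possibilities are eliminated by letting Frobenius subgroups and other small subgroups act on the radical until a forbidden element order appears. We apply this scheme to a question on spectra which is not considered in \cite{CM}.

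Let us recall what is known for alternating and symmetric groups; a full account is given in the survey \cite{Survey}. I.~B.~Gorshkov \cite{GAlt} completed the proof that $A_n$ is recognizable for $n\ge5$, $n\ne6,10$. Mazurov \cite{M98} showed that $A_{10}$ is unrecognizable, and A.~M.~Staroletov \cite{Star} described the structure of groups isospectral to it. For symmetric groups, work of many authors, concluded by Gorshkov \cite{GSym} and by Gorshkov and A.~N.~Grishkov \cite{GG}, shows that $S_n$ is recognizable for $n\notin\{2,3,4,5,6,8,10\}$. It is unrecognizable for $n\in\{2,3,4,5,6,8\}$ (see \cite{Survey}). The case $n=10$ is left open in \cite{GG,Survey}, and we know of no later solution. So we consider two questions:
\begin{itemize}
\item Is $S_{10}$ recognizable by spectrum?
\item If not, which groups are isospectral to it?
\end{itemize}

For $k\ge1$, let $G_k=3^k\rtimes S_9$, where $3^k$ is elementary abelian, is centralized by $A_9$, and is inverted by every odd permutation. Thus $G_1$ is the stabilizer of a $3$-element set in $A_{12}$. In section~\ref{Ex}, we answer the first question by a short calculation.

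\begin{theorem}\label{Unrec}
For every $k\ge1$ we have $\omega(G_k)=\omega(S_{10})$. In particular, $S_{10}$ is unrecognizable by spectrum.
\end{theorem}

Together with the results quoted above, this completes the recognition problem for symmetric groups.

\begin{cor}
Let $n\ge 2$. The group $S_n$ is unrecognizable by spectrum if $n\in\{2,3,4,5,6,8,10\}$, and is recognizable otherwise.
\end{cor}

Most of the paper is concerned with the second question. In sections~\ref{Rad} and~\ref{Fin}, we prove that there are no further examples.

\begin{theorem}\label{Main}
Let $G$ be a group. The following statements are equivalent{\rm:}
\begin{itemize}
\item[$(1)$] $\omega(G)=\omega(S_{10})${\rm;}
\item[$(2)$] $G\cong S_{10}$, or $G\cong G_k$ for some $k\ge1$.
\end{itemize}
\end{theorem}

Following \cite{MS}, a group is \emph{critical} if none of its proper sections has the same spectrum. Each $G_k$ has $G_1$ as a quotient, and neither of $|G_1|=3\cdot9!$ and $10!$ divides the other. So we obtain the following.

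\begin{cor}
No solvable group is isospectral to $S_{10}$. There are exactly two critical groups with this spectrum, namely $S_{10}$ and $G_1$.
\end{cor}

The proof of Theorem~\ref{Main} depends on the classification of finite simple groups through Lemma~\ref{Simple}. It uses no computer calculations. The analogous question for one automorphism group of a sporadic group is not settled here and, as far as we know, remains open (see \cite{Survey}).

\begin{problem}
Decide whether $\Aut(J_2)$ is recognizable by spectrum.
\end{problem}

\section{Preliminaries}

Put $\omega_0=\omega(S_{10})$. From the partitions of $10$ we get
\[\omega_0=\{1,2,3,4,5,6,7,8,9,10,12,14,15,20,21,30\}.\]
In particular, a group with spectrum contained in $\omega_0$ has no section with an element of order
\begin{equation}\label{forb}
16,\ 18,\ 24,\ 25,\ 27,\ 28,\ 35,\ 42,\ 40,\ 45,\ 49,\ 60\ \mbox{ or }\ 63.
\end{equation}
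We write ``this gives order $n$'' when we have found such an element of order $n$, and hence a contradiction.

We use $F(X)$, $\Phi(X)$, $O_p(X)$ and $O_{p'}(X)$ in their usual meanings, and Atlas notation \cite{Atlas} for extensions. A \emph{$p$-factor} of $X$ is a chief factor which is a $p$-group. An element \emph{has no fixed points} on a group if it centralizes only the identity there. If an element $g$ of order $n$ acts on a vector space $V$, we put $\nu_g=1+g+\dots+g^{n-1}$. When the characteristic does not divide $n$, we have $\nu_g\ne0$ if and only if $C_V(g)\ne0$. If $\nu_g\ne0$ on a section of $V$, then $\nu_g\ne0$ on $V$. The \emph{weights} of an abelian group acting coprimely on $V$ are its linear characters which occur in $V$ after extension of the field.

Standard facts on coprime action of $A$ on $B$ (see \cite{Asch}) are used without comment. There are $A$-invariant Sylow subgroups, and $C_B(A)$ covers the fixed points in each $A$-invariant section. An involution with no fixed points inverts $B$. If $A$ is elementary abelian and non-cyclic, then $B$ is generated by the centralizers of the maximal subgroups of $A$.

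\begin{lemma}\label{Norm}
Let $O$ be a normal $p$-subgroup of $X$, and let $W$ be an $X$-invariant elementary abelian section of $O$ centralized by $O$. If $gO$ has order $n$ and $\nu_{gO}\ne0$ on $W$, then $gO$ contains an element of order divisible by $pn$.
\end{lemma}

\begin{proof}
We may assume that $W$ is a normal subgroup of $X$ and that $g^n=1$. Then $(gw)^n=\nu_g(w)$ for $w\in W$.
\end{proof}

\begin{lemma}[{\rm see \cite[Lemma~1]{M97}, \cite[Theorem~15.16]{Is}}]\label{Frob}
Let a Frobenius group with kernel $F$ and cyclic complement $\langle g\rangle$ act on a vector space $V$ of characteristic not dividing $|F|$. Then $[V,F]$ is a free $\langle g\rangle$-module. In particular, $\nu_g\ne0$ if $F$ acts non-trivially.
\end{lemma}

\begin{lemma}[{\rm Hall--Higman; see \cite{HH}, \cite[Lemma~3.6]{Vas}}]\label{HH}
Let $g$ have odd prime order $r$ and normalize a $q$-group $R$, where $q\ne r$. Let $R\langle g\rangle$ act on a vector space of characteristic $p\ne q$, with $[R,g]$ acting non-trivially. Then $\nu_g\ne0$, unless $q=2$, $r$ is a Fermat prime and $R$ is non-abelian.
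\end{lemma}

\begin{lemma}[{\rm Gruenberg--Kegel Theorem, \cite[Theorem~A]{Wil}}]\label{GK}
Let $X$ be a group of even order with disconnected Gruenberg--Kegel graph, and let $\pi_1$ be the component containing $2$. Then $X$ is a Frobenius group, a $2$-Frobenius group, or an extension of a nilpotent $\pi_1$-group by an almost simple group whose socle has $\pi_1$-index.
\end{lemma}

The non-abelian simple $\{2,3,5,7\}$-groups are listed in \cite{Zav}. Two of them, $\PSL_2(49)$ and $\mathrm{PSp}_4(7)$, have elements of order $25$. The properties of the others which we need can be read from \cite{Atlas}.

\begin{lemma}\label{Simple}
Let $S$ be a non-abelian simple group with $\omega(S)\subseteq\omega_0$. Then $S$ is one of $A_5$, $A_6$, $\PSU_4(2)$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSU_3(3)$, or one of the following groups of order divisible by $35${\rm:}
\[A_7,\ A_8,\ A_9,\ A_{10},\ \PSL_3(4),\ \PSU_3(5),\ \PSU_4(3),\ \Sp_6(2),\ \Omega_8^+(2),\ J_2.\]
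Moreover, the following statements hold.
\begin{itemize}
\item[$(1)$] The groups with elements of order $9$ are $\PSL_2(8)$, $\PSU_4(2)$, $A_9$, $A_{10}$, $\PSU_4(3)$, $\Sp_6(2)$ and $\Omega_8^+(2)$. The last four have elements of order $8$, and only $A_{10}$ has elements of order $21$.
\item[$(2)$] $\Out(S)$ is a $\{2,3\}$-group. Its order is divisible by $3$ only for $\PSL_2(8)$, $\PSL_3(4)$, $\PSU_3(5)$ and $\Omega_8^+(2)$. The groups $\PGU_3(5)$ and $\Omega_8^+(2).3$ have elements of order $24$, and $\Aut(J_2)$ has no element of order $21$.
\item[$(3)$] Each $3$-element of $\PGL_3(4)\setminus\PSL_3(4)$ centralizes an element of order $5$ or $7$, and $21\in\omega(\PGL_3(4))$. An element of order $5$ has centralizer of order $30$ in $\Aut(\PSL_3(4))$.
\item[$(4)$] The Schur multiplier has order divisible by $3$ only for $A_6$, $A_7$, $\PSL_3(4)$, $\PSU_3(5)$ and $\PSU_4(3)$. The triple covers of the first four have no elements of order $9$. The multiplier of $\PSU_3(5)$ has odd order, and that of $\PSU_3(3)$ is trivial.
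\item[$(5)$] If $7$ divides $|S|$ and $S\ne\PSL_2(8)$, then $S\ge\PSL_2(7)$. If $35$ divides $|S|$ and $S\ne\PSL_3(4),J_2$, then $S\ge A_7$. Also $J_2>\PSU_3(3)$, $\PSU_4(2)>A_6$ and $\PSU_4(3)>3^4{:}A_6$. Each of $\PSL_2(8)$, $A_9$, $A_{10}$, $\Sp_6(2)$, $\Omega_8^+(2)$ contains a Frobenius group $2^3{:}7$.
\end{itemize}
\end{lemma}

A perfect central extension of $\PSL_2(7)$ is $\PSL_2(7)$ or $\mathrm{SL}_2(7)$. So every central extension of a group containing $\PSL_2(7)$ contains a Frobenius group of order $21$. We also need four simple lemmas.

\begin{lemma}\label{Perf}
Let $K$ and $L$ be normal subgroups of $X$, with $K$ solvable and $L$ perfect. If $L$ centralizes $F(K)$, then it centralizes $K$. If $L$ centralizes all $p$-factors of $X$ in $K$, then it centralizes $K/O_{p'}(K)$.
\end{lemma}

\begin{proof}
In the first case $[K,L]\le C_K(F(K))\le F(K)$, so $[K,L,L]=1$, and the three subgroup lemma applies. In the second case, assume that $O_{p'}(K)=1$. Then $L$ stabilizes a normal series of $F(K)=O_p(K)$. It therefore induces a $p$-group on $F(K)$, and this group is trivial because $L$ is perfect.
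\end{proof}

\begin{lemma}\label{Four}
Let $X$ act on a vector space $W$ of characteristic $3$, and let $x\in X$ have order $3$ with $\nu_x\ne0$. If $C_X(x)$ contains a four-group, then $\nu_g\ne0$ for some $g\in X$ of order $6$.
\end{lemma}

\begin{proof}
Some involution $v$ of the four-group fixes a non-zero vector in $\nu_x(W)$. Then $\nu_{xv}=\nu_x\nu_v\ne0$.
\end{proof}

\begin{lemma}\label{U33}
Let $\PSU_3(3)$ act on a vector space of characteristic $3$. If an element of order $7$ fixes a non-zero vector, then so does an element of order $8$.
\end{lemma}

\begin{proof}
We may assume that the module is one of the restricted irreducible modules $L(i,j)$, $0\le i,j\le2$, of the algebraic group $\mathrm{SL}_3$. An element of order $7$ has eigenvalues $\zeta,\zeta^2,\zeta^4$ on the natural module, where $\zeta$ has order $7$. So it has no fixed points on this module, on its symmetric square, or on their duals. The modules $L(0,0)$, $L(1,1)$ and $L(2,2)$ have the zero weight. The module $L(2,1)$ and its dual have a weight $\pm(2\varepsilon_1-\varepsilon_2)$. All these weights are trivial on the element $\mathrm{diag}(\lambda,\lambda^2,\lambda^{-3})$ of $\PSU_3(3)=\mathrm{SU}_3(3)$, where $\lambda$ has order $8$.
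\end{proof}

\begin{lemma}\label{A9}
An extension of a non-trivial elementary abelian $2$-group by $A_9$ has an element of order $18$ or $24$.
\end{lemma}

\begin{proof}
Let $U$ be a composition factor of the module over an algebraically closed field. By Lemma~\ref{Norm}, it suffices to find $g\in A_9$ of order $9$ or $12$ with $\nu_g\ne0$ on $U$. We may assume that $U$ is non-trivial. Put $t_1=(1\,2\,3)$, $t_2=(4\,5\,6)$, $t_3=(7\,8\,9)$, and write the weights of $\langle t_1,t_2,t_3\rangle$ as triples over $\mathbb{F}_3$.

Suppose that a non-zero weight has a zero coordinate, say the third. Then $\langle t_1,t_2\rangle$ acts non-trivially on $C_U(t_3)$. It is the kernel of a Frobenius group $3^2{:}\langle h\rangle$ in the alternating group on $\{1,\dots,6\}$, with $h$ of order $4$. By Lemma~\ref{Frob}, we can take $g=ht_3$.

Otherwise, disjoint $3$-cycles have the same fixed space. The disjointness graph on the $3$-subsets of a $9$-set is connected, so this space is $A_9$-invariant, and hence is zero. Thus the weights are the eight triples $(\pm1,\pm1,\pm1)$. The normalizer of $\langle t_1,t_2,t_3\rangle$ permutes them transitively, so they have a common multiplicity $m$, and $\dim C_U(t_1t_2t_3)=2m$.

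The element $\sigma=(1\,4\,7)(2\,5\,8)(3\,6\,9)$ is conjugate to $t_1t_2t_3$. It permutes six of the weight spaces in two regular orbits, and these already contribute $2m$ to $\dim C_U(\sigma)$. So $\sigma$ has no fixed points on the space of weight $(1,1,1)$. On that space $t_1$ is a scalar of order $3$. Hence one of the $9$-cycles $\sigma t_1$, $\sigma t_1^{-1}$ fixes a non-zero vector.
\end{proof}

\section{Proof of Theorem~\ref{Unrec}}\label{Ex}

The orders of the even permutations in $S_9$ are
\[1,2,3,4,5,6,7,9,10,12,15,\]
and the orders of the odd permutations are
\[2,4,6,8,10,12,14,20.\]
Let $v\in3^k$ and $g\in S_9$. If $g$ is odd, then $(vg)^2=g^2$, so $vg$ has the same order as $g$. If $g$ is even, then the order of $vg$ is the least common multiple of the orders of $v$ and $g$. This adds exactly the numbers $21$ and $30$. So $\omega(G_k)=\omega_0$, and the groups $G_k$ have distinct orders.\hfill$\Box$

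\section{The solvable radical}\label{Rad}

From now on, $G$ is a group with $\omega(G)=\omega_0$. Let $K$ be its solvable radical, $N$ its largest normal $\{2,3\}$-subgroup, and $L$ the last term of its derived series. Note that $N\le K$. In this section we prove that $K=N$.

\begin{lemma}\label{AS}
If $G$ is non-solvable, then $G/K$ is almost simple.
\end{lemma}

\begin{proof}
Suppose that the socle of $G/K$ has at least two simple factors. Each has order divisible by $5$ or $7$, and $35\notin\omega_0$. So we can write $\{s,t\}=\{5,7\}$ in such a way that every factor has order divisible by $s$ and prime to $t$.

An element of order $t$ in $G/K$ would centralize either a factor or a diagonal subgroup in a product of $t$ factors, giving order $35$. So $K$ has a non-trivial Sylow $t$-subgroup. By the Frattini argument, it is normalized by a subgroup of order $s^2$, which is non-cyclic by (\ref{forb}). Again this gives order $35$.
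\end{proof}

If $G$ is non-solvable, we denote the socle of $G/K$ by $S$. Then $L/(L\cap K)\cong S$, and $L$ is the normal closure in $L$ of any of its elements outside $K$.

\begin{lemma}\label{Nine}
Suppose that $G$ is non-solvable and that $L$ centralizes all $3$-factors of $G$ in $K$. Then $9\in\omega(S)$.
\end{lemma}

\begin{proof}
Suppose not, and use bars for images modulo $O_{3'}(K)$. By Lemma~\ref{Perf}, $\bar L$ centralizes $\bar K$, so $\bar L$ is quasisimple and its centre is a $3$-group. By Lemma~\ref{Simple}(4), $\bar L$ has no element of order $9$. Nor has $\bar K$, since it centralizes an element of order $5$ or $7$. So an element $y\in\bar G$ of order $9$ lies outside $\bar L\bar K$ and induces an outer automorphism of $S$. By Lemma~\ref{Simple}(1,2), $S=\PSL_3(4)$. By Lemma~\ref{Simple}(3), $y$ centralizes an element of order $5$ or $7$ in $\bar L$. This gives order $45$ or $63$.
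\end{proof}

For the rest of the section, assume that $K\ne N$. Then $F(K/N)$ is a non-trivial nilpotent $\{5,7\}$-group, so it is an $s$-group, where $\{s,t\}=\{5,7\}$. Write $F(K/N)=NP/N$ with $P$ an $s$-subgroup of $G$, and put
\[M=N_G(P),\qquad H=G/NP,\qquad V=P/\Phi(P).\]
Then $G=NM$, $M\cap N=C_N(P)$ and $O_s(H)=1$. Elements of order $t$ in $M$ have no fixed points on $P$. Hence a Sylow $t$-subgroup of $G$ has order $t$.

\begin{lemma}\label{Faith}
The group $H$ acts faithfully on $V$. If $G$ is non-solvable, then $t$ divides $|S|$ and does not divide $|K|$.
\end{lemma}

\begin{proof}
Let $G$ be non-solvable, and suppose that $K$ contains an element $g$ of order $t$. By the Frattini argument, $C_G(g)$ covers $S$. Since $|S|$ is prime to $t$, it is divisible by $s$, and this gives order $35$. So $t$ divides $|G/K|$, and hence $|S|$.

It follows that the centralizer of $NP/N$ in $G/N$ does not cover $S$. So, whether or not $G$ is solvable, this centralizer lies in $K/N$, and hence in $NP/N$. The kernel of $H$ on $V$ is therefore a normal $s$-subgroup of $H$, and so is trivial.
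\end{proof}

\begin{prop}\label{Five}
We have $s\ne5$.
\end{prop}

\begin{proof}
Suppose that $s=5$, and let $a\in M$ have order $7$. By Lemma~\ref{HH} applied to $V$,
\begin{equation}\label{star}
\mbox{an element of order $7$ in $H$ centralizes each $2$- or $3$-subgroup it normalizes.}
\end{equation}

\smallskip
{\it Case $G$ non-solvable{\rm:}} By (\ref{star}) and Lemma~\ref{Faith}, the element $a$, and hence $L$, centralizes $F(K/NP)$. By Lemma~\ref{Perf}, $L$ centralizes $K/NP$, and its image in $H$ is quasisimple. By (\ref{star}), $S$ has no Frobenius subgroup $2^3{:}7$. Also $S\ne\PSU_4(3)$. Otherwise an element of order $5$ acts non-trivially on a $3$-subgroup of $H$, and Lemmas~\ref{HH} and~\ref{Norm} give order $25$. So, by Lemma~\ref{Simple}, $9\notin\omega(S)$ and $S\ge\PSL_2(7)$.

By Lemma~\ref{Nine}, $L$ acts non-trivially on some $3$-factor $W$ of $G$, which we may take inside $N$. Then $a$ acts non-trivially on $W$. Choose a $3$-element $x\in N_M(\langle a\rangle)$ such that $\langle a,x\rangle$ maps onto a Frobenius subgroup of order $21$ in $H$. Let $Z=Z(P)$, which is elementary abelian. Since $a$ has no fixed points on $Z$, the rank of $Z$ is a multiple of $6$. By Lemma~\ref{Frob}, $C_Z(x)$ has rank at least $2$. In particular $x$ has order $3$, as $45\notin\omega_0$.

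We claim that $\nu_x\ne0$ on $C_W(b)$ for some non-identity $b\in C_Z(x)$. If $Z$ centralizes $W$, this follows from Lemma~\ref{Frob}. Otherwise $Z$ has non-trivial weights on $W$, and $a$ fixes none of them. Since $a$ lies in the normal closure of $x$ in $\langle a,x\rangle$, some weight $\lambda$ is moved by $x$. Now take $b\ne1$ in $C_Z(x)\cap\ker\lambda$. This proves the claim. Thus $\nu_{xb}\ne0$ on $W$, and Lemma~\ref{Norm} gives order $45$.

\smallskip
{\it Case $G$ solvable{\rm:}} By (\ref{star}), the image of $a$ centralizes $F(H)$, so it generates a normal subgroup of $H$. Let $p\in\{2,3\}$. We first prove:

\smallskip
(i) {\it If $P$ centralizes all $p$-factors of $G$ in $N$, then $C_M(a)$ has an element of order $p$ with no fixed points on $V$.}

\smallskip
Indeed, $|G:M|=|N:C_N(P)|$ is prime to $p$. So $M$ contains an element $g$ of order $8$ (if $p=2$) or $9$ (if $p=3$). By (\ref{forb}), $C_V(g)=0$. If the image of $g$ in $H$ centralizes $a$, put $h=g$. Otherwise put $h=g^p$. In the latter case the image of $h$ centralizes $a$, and $C_V(h)=0$ by Lemma~\ref{Frob}, since $\langle a,g\rangle$ acts on $C_V(h)$ as a Frobenius group with kernel of order $7$ having no fixed points. In both cases, lift the image of $h$ to a $p$-element of $C_M(a)$. It has order $p$, since $28,63\notin\omega_0$. This proves (i).

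Now suppose that $P$ acts non-trivially on a $p$-factor $W$ in $N$. Let $Z$ be the centre of the image of $P$ in $\GL(W)$, and put $W_1=[W,Z]\ne0$. The element $a$ permutes the weights of $Z$ on $W_1$ in regular orbits. Also $4$ divides $\dim W_1$, since $p$ has order $4$ modulo $5$. Hence:

\smallskip
(ii) {\it $C_W(a)$ has dimension at least $4$.}

\smallskip
Next we show:

\smallskip
(iii) {\it No element $v\in C_M(a)$ of order $r$, where $\{p,r\}=\{2,3\}$, is without fixed points on $V$.}

\smallskip
Such an element would act non-trivially on the image of $P$ in $\GL(W_1)$. So $C_{W_1}(v)\ne0$: for $r=2$ because $v$ is not the scalar $-1$, and for $r=3$ by Lemma~\ref{HH}. After extension of the field, $C_{W_1}(v)$ is a direct sum indexed by the $\langle v\rangle$-orbits on the weights, and $a$ fixes none of these orbits. So $a$ has a non-zero fixed vector in $C_{W_1}(v)$. This gives order $42$, and proves (iii).

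If $P$ centralizes all $2$-factors and all $3$-factors in $N$, then (i) provides elements of orders $2$ and $3$ in the centralizer of $a$ in $H$. The first inverts $V$, so it is central in $H$, and this gives order $42$. If $P$ centralizes all $p$-factors in $N$ for exactly one $p\in\{2,3\}$, then (i) contradicts (iii).

In the remaining case, write $C_G(a)=\langle a\rangle\times D$. Then $D$ is a $\{2,3\}$-group with element orders at most $3$, and $36$ divides $|D|$ by (ii). A minimal normal subgroup of $D$ is a $p$-group. It is acted on without fixed points by every non-identity element of a Sylow subgroup for the other prime. That Sylow subgroup has prime exponent, and so has prime order. This is a contradiction.
\end{proof}

\begin{prop}\label{Seven}
We have $s\ne7$.
\end{prop}

\begin{proof}
Suppose that $s=7$. An element $f\in M$ of order $5$ has no fixed points on $P$. So every non-trivial $f$-invariant elementary abelian section of $P$ has rank at least $4$. By Lemma~\ref{HH},
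\begin{equation}\label{star2}
\mbox{$f$ centralizes each $3$-subgroup and each abelian $2$-subgroup of $H$ it normalizes.}
\end{equation}

Suppose that $F=O_p(N)\ne1$, where $\{p,q\}=\{2,3\}$, and let $R$ be a $P$-invariant Sylow $q$-subgroup of $N$. Let $A_1$ be a maximal subgroup of $A=Z(P)$. An element $u\in C_R(A_1)$ of order $q$ has no fixed points on $F$. Otherwise the non-cyclic group $A_1$ acts on $C_F(u)\ne1$, and this gives order $42$. Since $C_R(A_1)$ has exponent dividing $q$, it has order at most $q$, and so is centralized by $A$. These subgroups generate $R$. Hence $R=C_R(A)$ has order at most $q$, and $P$ centralizes $R$. Thus one of the following two cases occurs.

\smallskip
{\it Case $9\nmid|N|${\rm:}} If $G$ is solvable, take a Hall $\{3,5\}$-subgroup containing $f$. By Burnside's transfer theorem, it has a normal Sylow $3$-subgroup $T$. The element $f$ centralizes $T\cap N$, and it centralizes $T/(T\cap N)$ by (\ref{star2}). So it centralizes $T$, and this gives order $45$.

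So $G$ is non-solvable, and $f\in L\setminus K$ by Lemma~\ref{Faith}. By (\ref{star2}), $f$ centralizes a Sylow $3$-subgroup of $K/NP$. Hence $L$ centralizes all $3$-factors in $K$, and $9\in\omega(S)$ by Lemma~\ref{Nine}. By (\ref{star2}), $L$ centralizes $O_3(H)$ and $Z(O_2(H))$. As $18\notin\omega_0$, we get $O_2(H)=1$. So $F(K/NP)=O_3(H)$.

By Lemma~\ref{Perf}, the image of $L$ in $H$ is quasisimple, and its centre is a $3$-group. This centre is trivial by Lemma~\ref{Simple}(1,4), as $24\notin\omega_0$. So $H\ge S\ge A_6$, and $H$ contains a Frobenius group $3^2{:}4$. By Lemma~\ref{Frob}, an element of order $4$ fixes a non-zero vector of $V$. This gives order $28$.

\smallskip
{\it Case $N=FR$ with $F=O_3(N)\ne1$ and $|R|\le2${\rm:}} Here $R\le M$ and $G=FM$. So $M$ contains a Sylow $2$-subgroup of $G$ and an element of order $20$. We may assume that $f$ commutes with an element $c\in M$ of order $4$. Since $42\notin\omega_0$,
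\begin{equation}\label{inv}
\mbox{an involution $v\in M$ with $C_P(v)$ non-cyclic inverts $F$.}
\end{equation}

\smallskip
(i) {\it Every involution $v\in M$ inverts $P$ or inverts $F$.}

\smallskip
Suppose not. By (\ref{inv}), $C_P(v)$ has order $7$. It does not centralize $C_F(v)$, so it maps onto a subgroup of order $7$ in $\bar P=P/C_P(F)$.

Some $2$-element $z\in M$ inverts $\bar P$. Indeed, $C_P(c^2)$ is $f$-invariant, so it is trivial or non-cyclic. If it is trivial, take $z=c^2$. Otherwise $c^2$ inverts $F$, so it centralizes $\bar P$. Since $c$ has no fixed points on $P$, we can then take $z=c$.

Thus $\bar P$ is elementary abelian of rank at least $4$. The $2$-part $v'$ of $vz$ acts on $\bar P$ as $-v$, so it acts non-trivially and has a fixed space of rank at least $3$. Since $28\notin\omega_0$, $v'$ is an involution. By (\ref{inv}) it inverts $F$, and so it centralizes $\bar P$. This contradiction proves (i).

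\smallskip
(ii) {\it $G$ contains no four-group.}

\smallskip
Otherwise $M$ contains one. By (i), two of its involutions invert the same one of $P$ and $F$, and their product $v$ centralizes that group.

Let $z\in M$ be any involution inverting $P$. Its image in $H$ is central. The group $X=M/(M\cap F)P$ is an extension of $R$ by $H$. So the image of $\langle z,R\rangle$ is a normal subgroup of $X$ of order at most $4$, which is centralized by all $3$-elements of $X$. Since $(M\cap F)P$ has odd order, every $2$-subgroup of $M$ mapping into this normal subgroup centralizes a $3$-subgroup $T$ such that $FT$ is a Sylow $3$-subgroup of $G$.

If $v$ centralizes $F$, then it inverts $P$ by (i). Taking $z=v$, we see that $v$ centralizes $FT$, and this gives order $18$.

If $v$ centralizes $P$, then $v\in N$ and $v$ inverts $F$. The four-group is $\langle z,v\rangle$ with $z$ inverting $P$, and we choose $T$ centralizing it. Now $F=C_F(z)\times C_F(zv)$. The groups $C_F(z)T$ and $C_F(zv)T$ centralize involutions, so they have exponent dividing $3$. They cover $FT/C_F(zv)$ and $FT/C_F(z)$ respectively. Hence $FT$ has exponent $3$, although $9\in\omega(G)$. This proves (ii).

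\smallskip
So a Sylow $2$-subgroup of $G$ is cyclic or generalized quaternion, of order at most $16$. Let $u$ be an involution and put $C=C_G(u)/\langle u\rangle$. Every element of even order in $G$ is conjugate into $C_G(u)$, and $u$ is the only involution there. So $m\in\omega(C)$ if and only if $2m\in\omega_0$, that is,
\[\omega(C)=\{1,2,3,4,5,6,7,10,15\}.\]
The Gruenberg--Kegel graph of $C$ has components $\{2,3,5\}$ and $\{7\}$, and $|C|$ is not divisible by $16$ or $25$. We apply Lemma~\ref{GK}.

If $C$ is a Frobenius group, then a Hall $\{2,3,5\}$-subgroup is the kernel or a complement. In either case it has a central involution, so $30\in\omega(C)$, which is false. If $C$ is a $2$-Frobenius group, then the middle factor has order $7$ and the top factor has order dividing $6$. So an element of order $7$ acts without fixed points on a group of order $5$, which is impossible.

Finally, let $C$ be an extension of a nilpotent $\{2,3,5\}$-group $E$ by an almost simple group. The socle has order divisible by $7$ but not by $16$, and has no element of order $9$. So it is $\PSL_2(7)$ or $A_7$. It has order divisible by $8$, so it equals $C/E$ and $|E|$ is odd. An element of order $7$ has no fixed points on $E$, so $E$ is a $3$-group. If $E\ne1$, then Lemmas~\ref{Frob} and~\ref{Norm}, applied to a subgroup $7{:}3$, yield $9\in\omega(C)$. If $E=1$, then $15\notin\omega(C)$. Both conclusions are false.
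\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Fin}

By Theorem~\ref{Unrec}, we need only prove that $(1)\Rightarrow(2)$. By Propositions~\ref{Five} and~\ref{Seven}, $K=N$. So $G$ is non-solvable, $35$ divides $|S|$, and $S\ge\PSL_2(7)$. The main step is to separate the primes $2$ and $3$.

\begin{prop}\label{Mixed}
For at least one $p\in\{2,3\}$, the group $L$ centralizes all $p$-factors of $G$ in $N$.
\end{prop}

\begin{proof}
Suppose not. By Clifford's theorem, $L\cap N$ contains non-central $p$-factors of $L$ for both primes. Go down a chief series of $L$ through $L\cap N$ until non-central factors for both primes have appeared, and factor out the rest. We obtain an extension of $B$ by $X$ with the following properties, where $\{p,q\}=\{2,3\}$:
\begin{itemize}
\item $B$ is a non-trivial irreducible $X$-module of characteristic $p$;
\item the solvable radical of $X$ contains a non-central $q$-factor, but no non-central $p$-factor.
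\end{itemize}
Put $Q=O_q(X)$. By Lemma~\ref{Perf}, $X/Q$ is quasisimple and its centre is a $p$-group. An element $a\in X$ of order $7$ has normal closure $X$. So it acts non-trivially on $B$ and on $Q$.

\smallskip
{\it Case $p=3${\rm:}} Here $X/Q$ contains $\PSL_2(7)$. A Frobenius subgroup of order $21$ in this $\PSL_2(7)$ lifts to a subgroup $\langle a,x\rangle$ of $X$, with $x$ of order $3$. By Lemma~\ref{Frob}, $\nu_x\ne0$ on $B$. By Lemmas~\ref{Four} and~\ref{Norm}, it is enough to find a four-group in $C_Q(x)$, since this gives order $18$.

Let $Z\le Q$ be a minimal normal subgroup of $X$. If $Z$ is non-central, then $\dim Z\ge4$, since $5$ divides $|S|$. The irreducible $\mathbb{F}_2\PSL_2(7)$-modules have dimensions $1,3,3,8$, and the fixed spaces of $x$ on them have dimensions $1,1,1,2$. So $\dim C_Z(x)\ge2$, as required.

If $Z$ is central, let $A$ be a minimal $\langle a,x\rangle$-invariant subgroup of $Q$ not centralized by $a$. Then $A=[A,a]$, the element $a$ centralizes $\Phi(A)$, and $A/\Phi(A)$ is an irreducible module of dimension $3$. Since $a$ has no fixed points on the exterior square of this module, $A$ is abelian. So $C_A(a)=1$, and $A$ is elementary abelian of order $8$. Now $Z\times C_A(x)$ is a four-group.

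\smallskip
{\it Case $p=2${\rm:}} It is enough to find a $3$-element of order at least $9$ with a non-zero fixed vector in $B$, since this gives order $18$. Let $Q_1=C_Q(B)$.

Suppose first that $a$ centralizes $Q/Q_1$. Then so does $X$, and $X/Q_1$ is quasisimple. Choose a $3$-element $x$ such that $\langle a,x\rangle$ is a Frobenius group of order $21$ modulo $Q_1$. By Lemma~\ref{Frob}, $C_B(x)\ne0$, and $\nu_{xQ_1}\ne0$ on a non-central $3$-factor in $Q_1$. By Lemma~\ref{Norm}, $xQ_1$ contains an element of order divisible by $9$. It acts on $B$ in the same way as $x$.

Otherwise we replace $X$ by its image in $\GL(B)$, and we still have $[Q,a]\ne1$. By Lemma~\ref{HH}, $C_B(a)\ne0$. Since $42,63\notin\omega_0$, the group $C_Q(a)$ has exponent dividing $3$, and its non-identity elements have no fixed points on $C_B(a)$. So $|C_Q(a)|\le3$.

Choose a $3$-element $x\in N_X(\langle a\rangle)$ such that $\langle a,x\rangle$ is a Frobenius group of order $21$ modulo $Q$, and put $c=x^3\in C_Q(a)$. Let $A$ be a minimal $\langle a,x\rangle$-invariant subgroup of $Q$ not centralized by $a$. Then $A=[A,a]$ and $\Phi(A)\le C_Q(a)$. The module $\bar A=A/\Phi(A)$ is irreducible, so it is centralized by $c$. Its dimension is a multiple of $6$, since $a$ has no fixed points on it. Let $\nu=1+x+x^2$, acting on $\bar A$. By Lemma~\ref{Frob}, $\nu(\bar A)$ has dimension at least $2$.

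Suppose that $\Phi(A)=1$. Then $A\langle c\rangle$ is abelian and $(xv)^3=c\,\nu(v)$ for $v\in A$. Let $\chi$ be a weight of $A\langle c\rangle$ on $B$ which is non-trivial on $\nu(A)$. It is not fixed by $x$. Since $|\nu(A)|\ge9$, we can choose $v$ with $\nu(v)\ne1$ and $\chi(c\,\nu(v))=1$. Put $y=xv$. Then $y^3\ne1$, because $c$ centralizes $a$ and $C_A(a)=1$. The element $y$ permutes three weight spaces cyclically, and $y^3$ is trivial on them. So $C_B(y)\ne0$.

Suppose that $\Phi(A)\ne1$. Then $\Phi(A)=C_Q(a)=\langle\zeta\rangle$ has order $3$, contains $c$, and is centralized by $x$. The group $A$ is non-abelian, since $A=[A,a]$ and $C_A(a)\ne1$. By minimality, it is extraspecial. Choose $y\in xA$ such that $n=y^3$ lies in $A\setminus\langle\zeta\rangle$. Then $n$ has order $3$, and it is conjugate in $A$ to $n\zeta$ and $n\zeta^2$. So $n$ has a non-zero fixed space on $[B,\zeta]$. On this space the commuting elements $y$ and $\zeta$ satisfy $y^3=\zeta^3=1$, and $\zeta$ has no fixed points. Hence one of $y$, $y\zeta$, $y\zeta^2$ fixes a non-zero vector, and all three have order $9$.
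\end{proof}

\begin{prop}\label{Three}
The group $L$ centralizes all $3$-factors of $G$ in $N$.
\end{prop}

\begin{proof}
Suppose not. Then $L$ centralizes all $2$-factors in $N$, by Proposition~\ref{Mixed}. Use bars for images modulo $O_3(N)$. By Lemma~\ref{Perf}, $\bar L$ centralizes $\bar N$, so $\bar L$ is quasisimple and its centre is a $2$-group. Let $\langle a,x\rangle\le\bar L$ be a Frobenius group of order $21$, with $a$ of order $7$ and $x$ of order $3$.

Let $W$ be any $3$-factor in $N$ not centralized by $L$. By Lemma~\ref{Frob}, $\nu_x\ne0$ on $W$. Since $18\notin\omega_0$, Lemmas~\ref{Four} and~\ref{Norm} show that $C_{\bar G}(x)$ contains no four-group. The group $\bar N$ centralizes $x$ and $a$, so its Sylow $2$-subgroup has order at most $2$. As $O_3(\bar N)=1$, it follows that $|\bar N|\le2$. If $\bar N=\langle z\rangle$ has order $2$, then $z$ inverts $W$. Otherwise $z$ would centralize $W$, and $xz$ would give order $18$.

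\smallskip
{\it Case $S=J_2${\rm:}} Here $21\notin\omega(\bar G)$, so $a$ has a non-zero fixed vector in some $3$-factor in $N$. By Lemma~\ref{Simple}(4,5), $\bar L$ contains $\PSU_3(3)$. Lemma~\ref{U33} now gives order $24$.

\smallskip
{\it Case $S=\PSL_3(4)${\rm:}} By Lemma~\ref{Simple}(3), $G/N$ has no element of order $20$. So $\bar N=\langle z\rangle$ has order $2$. Since $42\notin\omega_0$, the group $G/N$ does not contain $\PGL_3(4)$. Hence the centralizer in $\bar G$ of an element of order $5$ has order dividing $20$. It is therefore cyclic of order $20$, and its involution is $z$.

Now take an element of order $30$ in $G$. Its $3$-part lies in $O_3(N)$ and its $2$-part maps to $z$. So $z$ centralizes some $3$-factor in $N$. By the above, $L$ centralizes this factor too, and $az$ gives order $42$.

\smallskip
{\it Case $S\ge A_7${\rm:}} Suppose that $\bar L\cong S$. A $3$-cycle $y\in A_7$ lies in a Frobenius subgroup $A_4$, so $\nu_y\ne0$ on $W$. It also commutes with a four-group, and Lemma~\ref{Four} gives order $18$. So $\bar L=2.S$ and $9\notin\omega(S)$. By Lemma~\ref{Simple}(1,4), $S$ is $A_7$ or $A_8$.

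In these double covers, a product of two disjoint transpositions lifts to elements of order $4$, and a product of four lifts to involutions. If $S=A_8$, then $x$ maps to a conjugate of $(1\,2\,3)(4\,5\,6)$, which commutes with $(1\,4)(2\,5)(3\,6)(7\,8)$. So $C_{\bar G}(x)$ contains a four-group, a contradiction. If $S=A_7$, then $G/N\cong S_7$, since $2.A_7$ has no element of order $20$. A $4$-cycle lifts to an element of order $8$ in $\bar G$, and it commutes with a $3$-cycle. This gives order $24$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Main}.} By Proposition~\ref{Three} and Lemma~\ref{Nine}, $S$ is one of $A_9$, $A_{10}$, $\PSU_4(3)$, $\Sp_6(2)$, $\Omega_8^+(2)$. By Lemma~\ref{Perf}, $L$ centralizes $N/O_2(N)$. Its image in $G/O_2(N)$ is quasisimple, and the centre of this image is a $3$-group. This centre is trivial by Lemma~\ref{Simple}(1,4), as $24\notin\omega_0$. So $L\cap N$ is a $2$-group.

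If $3$ divides $|N|$, then $S$ has no element of order $8$, so $S=A_9$. Otherwise $21\in\omega(G/N)$, and $S=A_{10}$ by Lemma~\ref{Simple}(1,2). In both cases $S\ge A_9$. If $L\cap N\ne1$, then Lemma~\ref{A9}, applied to the Frattini quotient of $L\cap N$, gives order $18$ or $24$. So $L\cong S$ and $[L,N]=1$. Now $N$ centralizes elements of orders $9$ and $7$, so it is a $3$-group of exponent dividing $3$.

If $N=1$, then $S=A_{10}$. Since $14\notin\omega(A_{10})$, we get $G\cong S_{10}$.

If $N\ne1$, then $S=A_9$, and $G/N\cong S_9$ because $8\in\omega(G)$. Let $g$ be a $2$-element mapping to an $8$-cycle. Then $g^2\in L$, so $L\langle g\rangle\cong S_9$ is a complement to $N$. As $24\notin\omega_0$, the element $g$ has no fixed points on $N$, and it acts there with order $2$. So it inverts $N$. Hence $N$ is elementary abelian, and $G\cong G_k$ with $|N|=3^k$.\hfill$\Box$

\end{document}
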